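\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\la}{\langle}
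\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Murphy's law for Hilbert--Siegel schemes]{Murphy's law for Hilbert--Siegel schemes of non-parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local model for Hilbert--Siegel moduli schemes whose level at an odd prime $p$ is defined by a non-maximal order, and prove that these schemes satisfy Murphy's law. Every singularity of characteristic $p$ occurs on one of them. Every reduced local complete intersection singularity occurs on the reduced special fibre of a normalized integral model, and the nearby cycles of these models detect the cohomology of arbitrary hypersurfaces. This happens already for Siegel modular varieties, and for Hilbert modular varieties at inert primes, at levels containing $\Gamma(p^3)$.\\

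Les schémas de Hilbert--Siegel dont le niveau en $p\neq 2$ provient d'un ordre non maximal vérifient la loi de Murphy : toute singularité de caractéristique $p$ y apparaît. Après adhérence plate et normalisation, on trouve encore toutes les singularités d'intersection complète réduites sur les fibres spéciales réduites, et la cohomologie d'hypersurfaces arbitraires dans les cycles proches.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to write down a local model for Hilbert--Siegel varieties whose level at $p$ is defined by a non-maximal order. The second is to find out which singularities this local model has. It turns out to have all of them, and a large part of this behaviour survives flat closure and normalization.

At parahoric level the singularities of integral models are well controlled. The local models of de Jong \cite{dJ}, Deligne--Pappas \cite{DP}, Rapoport--Zink \cite{RZ} and Pappas--Zhu \cite{PZ} carry a group action with finitely many orbits on the special fibre of the flat closure. The flat local models are normal and Cohen--Macaulay in great generality \cite{FHLR,HSY}. The semisimple trace of Frobenius on their nearby cycles, which is the local input to the semisimple zeta function, is an explicit central element of a Hecke algebra \cite{HN,PZ,HRi,AGLR}.

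Beyond parahoric level, progress has been concentrated at depth zero. Models of level $\Gamma_1(p)$ were built from Oort--Tate and Raynaud theory by Pappas \cite{P1} and Haines--Rapoport \cite{HR}. Extending work of Haines and Stroh, Liu \cite{Liu} constructed local models of level $\Gamma_1(p)$ for Hilbert--Siegel varieties; that paper is our starting point. Marazza \cite{Ma} showed that the known Siegel and unitary models of this level are rarely normal. Pappas--Rapoport \cite{PR} have proposed a general toric theory for levels of type $\Gamma_1(p)$, and Takaya \cite{Ta} has constructed further depth-zero models. At arbitrary level the standard models are obtained by normalizing Siegel moduli schemes. They have good compactifications \cite{La}, and their nearby cycles compute the cohomology of the Shimura variety \cite{LS}, but little is known about their local structure. For shtukas with deep level, the question of the local structure and the nearby cycles is raised in \cite{Bi}.

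We show that for such models no analogue of the parahoric theory can exist in general. Fix an odd prime $p$, a totally real field $F$ and an integer $g\geq1$. Put $B=\Mat_g(F)$ and $O_B=\Mat_g(\mathcal O_F)$, and let $*$ be transposition. Call an order $O\subset O_B$ \emph{admissible} if it is $*$-stable, has $p$-power index, and lies in $\ZZ+pO_B$. To such an order we attach in \S2 three $\Zp$-schemes
$$
Y^{\nu}\longrightarrow Y^{\fl}\longrightarrow Y .
$$
The scheme $Y$ classifies isogenies $A_0\to A_1$ of type $\Gamma_0(p)$ between polarized abelian schemes with an action of $O$. Its generic fibre contains a union $\Sh$ of Hilbert--Siegel varieties for $\GSp_{2g}$ over $F$, whose level at $p$ is the stabilizer of the lattices $O\oplus O$ and $p^{-1}O\oplus O$ in $B^2$. This level contains $\Gamma(p^3)$ when $O\supset p^2O_B$. The scheme $Y^{\fl}$ is the closure of $\Sh$, and $Y^\nu$ is the normalization of $Y^{\fl}$. Equivalently, $Y^\nu$ is the normalization in $\Sh$ of a product of two Siegel moduli schemes, so it is a model of the kind studied in \cite{La,LS}.

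\begin{defi}\label{dil}
Let $\Lambda=\Zp[\varpi]$ with $\varpi^2=p$. Let $Z\subset\Af^m_{\Fp}$ be a closed subscheme, and let $I\subset\Lambda[z_1,\dots,z_m]$ be its ideal, which contains $\varpi$. The \emph{dilatation} of $Z$ is
$$
D_Z=\Spec\Lambda[z_1,\dots,z_m][I/\varpi],
$$
the ring being taken inside $\Qp(\varpi)[z_1,\dots,z_m]$. We view $D_Z$ as a $\Zp$-scheme.
\end{defi}

For example, if $Z$ is a hypersurface $f=0$, then $D_Z$ has equation $f(z)=\varpi w$. Our main result is the following.

\begin{theo}\label{main}
Let $Z\subset\Af^m_{\Fp}$ be any closed subscheme. There is an integer $n_0$ with the following property. Suppose that $g\geq n_0$, or that $p$ is inert in $F$ and $[F:\QQ]\geq n_0$. Then there is an admissible order $O\supset p^2O_B$ for which:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there are smooth morphisms $Y\leftarrow T\to Z$, the second of which is surjective;
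\item there are smooth morphisms $Y^{\fl}\leftarrow T'\to D_Z$, and the image of the second contains the special fibre of $D_Z$.
\end{enumerate}
\end{theo}

Let $k=\overline{\mathbb F}_p$. A \emph{singularity} is a scheme $Z$ of finite type over $k$ with a closed point $z$. It \emph{occurs on} an $\Fp$-scheme $X$ if there are smooth morphisms $X_k\leftarrow T\to Z$ with $z$ in the image of $T$. Part (a) says that the special fibres of the schemes $Y$ satisfy Murphy's law in the sense of Vakil \cite{V}. Part (b) is the statement that concerns the Shimura variety, and it has three consequences. In each of them one may use only Siegel varieties ($F=\QQ$), or only Hilbert modular varieties ($g=1$) with $p$ inert, and only orders containing $p^2O_B$.

\begin{coro}\label{sing}
Write $\overline Y$ for the reduced special fibre of $Y^\nu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every reduced local complete intersection singularity occurs on some $\overline Y$.
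\item Every normal singularity occurs on the normalization of some $\overline Y$.
\item There is a single $Y^\nu$ for which infinitely many smoothly inequivalent singularities occur on $\overline Y$. It has no local model with finitely many orbits on the geometric special fibre.
\end{enumerate}
\end{coro}

\begin{coro}\label{near}
Let $X\subset\PP^{m-1}_{\Fp}$ be any reduced hypersurface. There are a model $Y^\nu$, a finite field $\mathbb F_{q_0}$ and a point $y\in Y^\nu(\mathbb F_{q_0})$ such that, for every power $q$ of $q_0$ and every $\ell\neq p$,
$$
\Tr^{\mathrm{ss}}\bigl(\Fr_q,(R\Psi\Ql)_y\bigr)=\sum_i(-1)^i\Tr\bigl(\Fr_q,H^i((\PP^{m-1}\setminus X)_k,\Ql)\bigr).
$$
If $X$ is smooth, this equals $\#\PP^{m-1}(\Fq)-q\,\#X(\Fq)$.
\end{coro}

For an elliptic curve $X$ with Frobenius trace $a_q$ one finds $1+qa_q$. So the nearby cycles are not of Tate type, whereas for Siegel varieties of Iwahori level the trace at each point is a polynomial in $q$ \cite{HN}.

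\begin{coro}\label{res}
Suppose that every $Y^\nu$ admits a proper birational morphism from a regular scheme whose reduced special fibre is a strict normal crossings divisor. Then every variety over $k$ has a resolution of singularities locally for the smooth topology.
\end{coro}

These results concern the models $Y$, $Y^{\fl}$ and $Y^\nu$ at odd primes. They do not exclude other models of the same varieties with milder singularities, and they say nothing about the normalization of a parahoric model in a cover of deeper level.

We now explain the idea of the proof. For the modular curve of level $\Gamma_0(p)$ the local equation is $xy=p$. Here $x$ and $y$ are the differentials of the co-Lie complexes of the kernel of the isogeny and of its Cartier dual. For an order $O$ we use the equivariant versions of these complexes, as \cite{Liu} does for $\mathcal O_F$. The equation is again $xy=p$, but $x$ and $y$ are now symmetric elements of $O\otimes\mathcal O_S$. Proposition \ref{lmd} shows that the resulting scheme $M$ is a local model for an open part of $Y$.

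When $O$ is not maximal, $M$ behaves like a jet scheme of the node. Write $O_B\otimes\Zp=\Zp\oplus V\oplus Q$ and take $O\otimes\Zp=\Zp\oplus pV\oplus p^2Q$. Then $x=s+p\xi+p^2\xi'$, and on the generic fibre $y=p/x$. Expand $p/x$ as a geometric series in the region where $s^2/p$ is a unit. Only one term can fail to lie in $O$, and it lies in $O$ exactly when $s$ divides the $Q$-component of $\xi^2$. So in this region the flat closure is the dilatation of a cone cut out by quadrics (Proposition \ref{flat}). A suitable choice of $V$ makes this system of quadrics arbitrary (Lemma \ref{quad}). Finally, rescaling $\xi$ moves every point that we need into any given neighbourhood of the origin of $M$, and the origin comes from a supersingular elliptic curve. This gives the existence of the required abelian varieties.

The deformation argument in \S2 is the one of \cite{dJ,DP,RZ}. For $O=\Mat_g(\ZZ)$ the equations are those of Chai--Norman \cite{CN}. That naive moduli schemes can fail to be flat was discovered by Pappas \cite{P2}. Universality theorems go back to Mn\"ev \cite{Mn} and Vakil \cite{V}. We do not use Mn\"ev's theorem, only the reduction to quadrics by a Veronese embedding, which is also the starting point of Reineke's theorem on quiver Grassmannians \cite{Re}.

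The paper is organized as follows. In \S2 we define $Y$, its local model $M$, and the schemes $Y^{\fl}$ and $Y^\nu$. In \S3 we compute $M$ and its flat closure for orders of conductor $p^2$. Theorem \ref{main} is proved in \S4, and its corollaries in \S5.

\section{Hilbert--Siegel schemes attached to an order}

\subsection{The scheme $Y$}

Put $d=\dim_\QQ B$, and let $\tr:B\to\QQ$ be the matrix trace followed by $\tr_{F/\QQ}$. Let $O$ be an admissible order and $O_p=O\otimes\Zp$. For a $\Zp$-algebra $R$ we write $O_R=O\otimes R$. Since $p$ is odd, $O_R=O_R^+\oplus O_R^-$, where $*$ acts on $O_R^\pm$ by $\pm1$. The lattice
$$
O^\vee=\{c\in B:\tr(cO)\subset\ZZ\}
$$
is a $*$-stable $O$-bimodule containing $O$. Fix an integer $N\geq3$ prime to $p$.

\begin{defi}\label{defY}
For a $\Zp$-scheme $S$, let $Y(S)$ be the set of isomorphism classes of tuples $(A_0,A_1,\lambda_0,\lambda_1,\alpha,\beta,\kappa)$, where
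\begin{enumerate}[label=--]
\item $A_i/S$ is an abelian scheme of dimension $d$ with a left action of $O$;
\item $\lambda_i$ is a polarization of $A_i$ of degree $[O^\vee:O]^2$, whose Rosati involution induces $*$ on $O$, and such that $\lambda_i\circ c$ is a homomorphism for every $c\in O^\vee$;
\item $\alpha:A_0\to A_1$ and $\beta:A_1\to A_0$ are $O$-linear isogenies with $\beta\alpha=p$ and $\alpha^\vee\lambda_1=\lambda_0\beta$;
\item $\kappa:(O/N)^2\xrightarrow{\sim}A_0[N]$ is an $O$-linear isomorphism.
\end{enumerate}
\end{defi}

Let $\mathcal A/\Zp$ be the moduli scheme of abelian schemes of dimension $d$ with a polarization of degree $[O^\vee:O]^2$ and a full level $N$ structure \cite[Ch.~7]{MFK}. A $\ZZ$-basis of $O$ gives a forgetful map $Y\to\mathcal A\times\mathcal A$. This map is representable and finite, by the usual argument (\emph{cf.} \cite[\S5]{K}), which we recall. Homomorphisms $u$ between two polarized abelian schemes with a given Rosati norm $\Tr(u^\dagger u)$ form a finite scheme over the base. The norms of $\alpha$, of $\beta$ and of the elements of $O$ are prescribed. The remaining conditions are closed, because a homomorphism is divisible by an integer $n$ if and only if it kills the $n$-torsion.

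\subsection{The local model $M$}

\subsubsection{}
We begin with some linear algebra. Let $R$ be a $\Zp$-algebra. A \emph{skew-hermitian form} on a left $O_R$-module is an $O_R$-valued pairing that is $O_R$-linear in the first variable and satisfies $\la h',h\ra=-\la h,h'\ra^*$.

\begin{defi}\label{frame}
A \emph{polarized pair} over $R$ consists of left $O_R$-modules $H_0,H_1$ with skew-hermitian forms, projective of rank $2d$ over $R$, and of $O_R$-linear maps $\alpha:H_0\to H_1$ and $\beta:H_1\to H_0$ such that
$$
\beta\alpha=p,\qquad\alpha\beta=p,\qquad\la h_1,\alpha h_0\ra=\la\beta h_1,h_0\ra .
$$
A \emph{frame} of the pair is an element $(e,f)\in H_1\times H_0$ such that
\begin{equation}\label{eqframe}
\la e,e\ra=0,\qquad\la f,f\ra=0,\qquad\la e,\alpha f\ra=1 .
\end{equation}
\end{defi}

Given a frame, put $e_0=\beta e$, $f_0=f$, $e_1=e$ and $f_1=\alpha f$. Then $\la e_i,e_i\ra=\la f_i,f_i\ra=0$ and $\la e_i,f_i\ra=1$ for $i=0,1$, and
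$$
\alpha e_0=pe_1,\quad\alpha f_0=f_1,\qquad\beta e_1=e_0,\quad\beta f_1=pf_0 .
$$

\begin{lemm}\label{smoothframe}
For any frame, $(e_i,f_i)$ is an $O_R$-basis of $H_i$. The scheme of frames of a polarized pair is smooth over $R$.
\end{lemm}

\begin{proof}
The map $O_R^2\to H_i$ given by $(e_i,f_i)$ has the retraction $h\mapsto(\la h,f_i\ra,-\la h,e_i\ra)$. Both sides are projective of rank $2d$ over $R$, so it is an isomorphism.

The left sides of (\ref{eqframe}) define a morphism from the vector bundle $H_1\oplus H_0$ to the vector bundle $O_R^-\oplus O_R^-\oplus O_R$. The scheme of frames is the fibre over $(0,0,1)$. At a frame, the derivative in the direction $(bf_1,\ ae_0+a'f_0)$ is
$$
(b^*-b,\ a-a^*,\ a'^*).
$$
As $2$ is invertible, the derivative is surjective. The Jacobian criterion applies.
\end{proof}

\subsubsection{}\label{forms}
Take an $R$-point of $Y$. Let $H_i$ be the first de Rham homology of $A_i$, and let $W_i\subset H_i$ be the Hodge submodule. For $c\in O^\vee$, the homomorphism $\lambda_ic:A_i\to A_i^\vee$ gives an $R$-bilinear form $\psi_c$ on $H_i$, for which $W_i$ is isotropic. It is additive in $c$. Since the dual of $\lambda_ic$ is $\lambda_ic^*$, we have
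$$
\psi_c(ah,h')=\psi_{ca}(h,h')\quad(a\in O),\qquad\psi_c(h',h)=-\psi_{c^*}(h,h').
$$
The trace pairing between $O^\vee$ and $O$ is perfect. Hence there is a unique element $\la h,h'\ra\in O_R$ such that
$$
\tr(c\la h,h'\ra)=\psi_c(h,h')\qquad\text{for all }c\in O^\vee.
$$
The identities above say that this form is skew-hermitian. The relation $\alpha^\vee\lambda_1=\lambda_0\beta$ makes $(H_0,H_1)$ a polarized pair, and the $W_i$ are isotropic. The same construction applies to Dieudonn\'e crystals. It also applies to the $p$-adic Tate modules at a geometric point of characteristic zero, after trivializing $\Zp(1)$.

Let $\tY$ be the scheme over $Y$ classifying the frames of $(H_0,H_1)$ such that
$$
H_0=W_0\oplus O_Rf_0,\qquad H_1=W_1\oplus O_Re_1 .
$$
These conditions are open, so $\pi:\tY\to Y$ is smooth by Lemma \ref{smoothframe}. For such a frame there are unique $x,y\in O_R$ with
\begin{equation}\label{hodge}
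W_0=O_R(e_0+xf_0),\qquad W_1=O_R(ye_1+f_1).
\end{equation}
The submodules (\ref{hodge}) are isotropic if and only if $x=x^*$ and $y=y^*$. Moreover
$$
\alpha(e_0+xf_0)=pe_1+xf_1,\qquad\beta(ye_1+f_1)=ye_0+pf_0 .
$$
So $\alpha W_0\subset W_1$ if and only if $xy=p$, and $\beta W_1\subset W_0$ if and only if $yx=p$. For symmetric $x,y$ these two equations are exchanged by $*$.

\begin{defi}\label{defM}
The \emph{local model} $M$ is the affine $\Zp$-scheme with
$$
M(R)=\{(x,y)\in O_R^+\times O_R^+:xy=p\}.
$$
Its \emph{origin} is the point $x=y=0$ of its special fibre. We write $\varphi:\tY\to M$ for the morphism given by (\ref{hodge}).
\end{defi}

\begin{rema}
In the bases above, the map $W_0\to W_1$ is given by $x$, and the map $\operatorname{Lie}A_0\to\operatorname{Lie}A_1$ by $-y$. For $g=1$, $O=\mathcal O_F$ and $p$ unramified, the isotypic components of these complexes are identified with Raynaud parameters in \cite[\S5.2]{Liu}.
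\end{rema}

\subsubsection{}
We use Grothendieck--Messing theory in the following form (\cite[Ch.~V]{Me}; see \cite[\S5.1]{BBM} for duality). Let $R'\to R$ be a surjection of Artin local rings of residue characteristic $p$, with kernel of square zero. The de Rham homology of an abelian scheme $A/R$ lifts to a free $R'$-module $H'(A)$, functorially in $A$ and compatibly with duality. Abelian schemes over $R'$ are equivalent to pairs $(A,W')$, where $W'\subset H'(A)$ is a direct summand lifting the Hodge submodule.

\begin{prop}\label{lmd}
In the diagram
$$
Y\xleftarrow{\ \pi\ }\tY\xrightarrow{\ \varphi\ }M,
$$
the morphism $\varphi$ is smooth at every point of the special fibre, and its image contains the origin.
\end{prop}

\begin{proof}
Let $R'\to R$ be as above. Take an $R$-point of $\tY$ and a lift $(x',y')\in M(R')$ of its image. The modules $H'(A_0)$ and $H'(A_1)$ form a polarized pair over $R'$, and the frame lifts by Lemma \ref{smoothframe}. Define $W_0'$ and $W_1'$ by (\ref{hodge}), using $x'$ and $y'$. They are direct summands, so they define lifts of $A_0$ and $A_1$. They are respected by $O$, $\alpha$ and $\beta$, and they are isotropic for every $\psi_c$. Hence the action of $O$, the isogenies, and all the homomorphisms $\lambda_ic$ lift. The relations among them persist by rigidity, and $\kappa$ lifts uniquely. We obtain an $R'$-point of $\tY$ above $(x',y')$. This proves smoothness.

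Let $\mathcal E_0$ be a supersingular elliptic curve over $k$. Let $\alpha:\mathcal E_0\to\mathcal E_1=\mathcal E_0^{(p)}$ be the Frobenius and $\beta$ the Verschiebung. Put $A_i=\mathcal E_i\otimes_\ZZ O$. Polarize $A_i$ by the tensor product of the principal polarization with the positive definite form $\tr(aa'^*)$ on $O$. This polarization has degree $[O^\vee:O]^2$. Since $\tr(caa'^*)\in\ZZ$ for $c\in O^\vee$, each $\lambda_ic$ is a homomorphism. With any level structure we obtain a $k$-point of $Y$. Its polarized pair is the tensor product of $O$ with the polarized pair of $(\mathcal E_0,\mathcal E_1)$.

On the de Rham homology of the elliptic curves, $\alpha$ has rank one. By supersingularity, its kernel and its image are the Hodge lines. Choose $f$ outside the kernel, and choose $e$ with $\la e,\alpha f\ra=1$. Then $f_1=\alpha f$ spans the image. The vector $e_0=\beta e$ is non-zero and killed by $\alpha$, so it spans the kernel. Thus the frame $(e\otimes1,f\otimes1)$ is a point of $\tY$ with $x=y=0$.
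\end{proof}

\subsection{The schemes $Y^{\fl}$ and $Y^\nu$}

The generic fibre of $Y$ is a PEL moduli scheme in characteristic zero, hence smooth. At a complex point, $H_1(A_0,\QQ)$ is a free $B$-module of rank two with a skew-hermitian form. By Morita equivalence it corresponds to a symplectic $F$-vector space of dimension $2g$. The associated group is therefore the subgroup $G\subset\Res_{F/\QQ}\GSp_{2g}$ of elements with similitude factor in $\Gm$, and the geometric connected components of $Y_{\Qp}$ are Hilbert--Siegel modular varieties.

\begin{defi}\label{defSh}
Let $\Sh\subset Y_{\Qp}$ be the open and closed subscheme where the polarized pair $(T_pA_0,T_pA_1)$ admits a frame. Let $Y^{\fl}$ be the scheme-theoretic closure of $\Sh$ in $Y$, and let $Y^\nu$ be the normalization of $Y^{\fl}$.
\end{defi}

By Lemma \ref{smoothframe}, the level of $\Sh$ at $p$ is the stabilizer in $G(\Qp)$ of the lattices $O_p\oplus O_p$ and $p^{-1}O_p\oplus O_p$. If $O\supset p^2O_B$, these lattices are preserved by $1+p^3\Mat_2(O_B\otimes\Zp)$, so the level contains $\Gamma(p^3)$. Since $Y$ is finite over $\mathcal A\times\mathcal A$, the scheme $Y^\nu$ is the normalization of $\mathcal A\times\mathcal A$ in $\Sh$.

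\begin{lemm}\label{tate}
There is an open subscheme $Y^\circ\subset Y$ which contains $\pi(\tY_{\Fp})$ and whose generic fibre lies in $\Sh$.
\end{lemm}

\begin{proof}
As $O$ is admissible, $O_p$ is a complete local ring. Its maximal ideal is $\mm=O_p\cap p(O_B\otimes\Zp)$ and its residue field is $\Fp$. Choose $c_0\in O^\vee$ such that $a\mapsto\tr(c_0a)\bmod p$ is the residue map. Let $Y^\circ$ be the open set where
$$
u=\alpha^\vee\lambda_1c_0:A_1\to A_0^\vee
$$
is not divisible by $p$. The pairing defined by $u$ is $\tr(c_0\la h_1,\alpha h_0\ra)$. At a point of $\tY_{\Fp}$ it takes the value $1$ on the frame, so $\pi(\tY_{\Fp})\subset Y^\circ$.

At a geometric point of $Y^\circ_{\Qp}$, the map $T_pu$ is not divisible by $p$. So there are $e\in T_pA_1$ and $f\in T_pA_0$ with $\la e,\alpha f\ra\notin\mm$. After multiplying $e$ by a unit we have $\la e,\alpha f\ra=1$. The elements $a=\la f,f\ra$ and $b=\la e,e\ra$ lie in $O_p^-\subset\mm$. Suppose that they lie in $\mm^j$ with $j\geq1$, and put
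$$
f'=f-\tfrac12a\,\beta e,\qquad e'=e+\tfrac12b\,\alpha f .
$$
Then $\la f',f'\ra=\frac p4aba^*$, $\la e',e'\ra=\frac p4bab^*$, and $\la e',\alpha f'\ra\in1+\mm^{2j}$. Rescale $e'$ and repeat. The process converges to a frame.
\end{proof}

From now on we replace $\tY$ by the open subscheme of $\pi^{-1}(Y^\circ)$ on which $\varphi$ is smooth. This does not change its special fibre. The image
$$
\Omega=\varphi(\tY)\subset M
$$
is then an open neighbourhood of the origin. Let $M^{\fl}$ be the closure of the generic fibre of $M$. The closure of the generic fibre commutes with smooth base change, so
\begin{equation}\label{closure}
\tY\times_YY^{\fl}=\tY\times_MM^{\fl}.
\end{equation}

\section{Orders of conductor $p^2$}

\subsection{The equations of $M$}\label{equations}

Put $E=O_B\otimes\Zp=E^+\oplus E^-$. Fix a decomposition of $\Zp$-modules
$$
E^+=\Zp\cdot1\oplus V\oplus Q^+,
$$
and put $Q=Q^+\oplus E^-$. For $a\in E\otimes R$ we write $a_0$, $a_V$ and $a_Q$ for its components. The lattice
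$$
O_p=\Zp\oplus pV\oplus p^2Q=\Zp+pV+p^2E
$$
is a $*$-stable subring of $E$. So $O=O_B\cap O_p$ is an admissible order containing $p^2O_B$.

For a free module $L$, we write $\Af(L)$ for the affine space with points $L\otimes R$, and $\bar L$ for $L/pL$. A vector in a list of generators of a ring stands for its coordinates.

We use coordinates $s,t\in R$, $\ \xi,\eta\in V\otimes R$ and $\xi',\eta'\in Q^+\otimes R$, defined by
$$
x=s+p\xi+p^2\xi',\qquad y=t+p\eta+p^2\eta' .
$$
Put $\txi=\xi+p\xi'$ and $\teta=\eta+p\eta'$ in $E\otimes R$. Over the polynomial ring in these coordinates, which has no $p$-torsion, we have $xy=st+p(s\teta+t\txi)+p^2\txi\teta$. Taking components in $\Zp\oplus pV\oplus p^2Q$ gives the equations of $M$:
\begin{align}
st&=p\varepsilon,\qquad\text{where }\varepsilon=1-p(\txi\teta)_0,\label{e0}\\
s\eta+t\xi+p(\txi\teta)_V&=0,\label{eV}\\
s\eta'+t\xi'+(\txi\teta)_Q&=0.\label{eQ}
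\end{align}
The function $\varepsilon$ is a unit along the special fibre.

\subsection{The vertical part}

\begin{prop}\label{vert}
Let $M^{\mathrm v}$ be the open subscheme of $M_{\Fp}$ where $\xi$ and $\eta$ are linearly independent. Then $M^{\mathrm v}$ is an open subscheme of $M$. Within this locus of independence, it is defined by
$$
p=s=t=0,\qquad(\xi\eta)_Q=0,
$$
with no condition on $\xi'$ and $\eta'$.
\end{prop}

\begin{proof}
Work in the local ring of $M$ at a point of $M^{\mathrm v}$. Some $2\times2$ minor of $(\xi,\eta)$ is a unit, so (\ref{eV}) gives $s,t\in(p)$. Then (\ref{e0}) gives $p\in(p^2)$. Hence $p=0$, and $s=t=0$. The only remaining equation is (\ref{eQ}).
\end{proof}

\subsection{The flat part}

Let $C\subset\Af(\bar V)$ be the cone defined by $(\xi^2)_Q=0$. Its dilatation is
$$
D_C=\Spec\Lambda[\xi,\omega],\qquad\omega=(\xi^2)_Q/\varpi .
$$
Let $D_C^\times\subset D_C$ be the open set where $\xi\neq0$. Put
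$$
\Delta=\Gm\times\Af(Q^+)\times D_C^\times,
$$
with coordinates $\mu$ and $\xi'$ on the first two factors. The next statement is the key point of the paper.

\begin{prop}\label{flat}
There is an \'etale morphism $h:\Delta'\to M^{\fl}$, where $\Delta'\subset\Delta$ is an open neighbourhood of the special fibre. It sends a $k$-point with $\mu=1$ and $\xi'=0$ to the point with the same $\xi$ and with
\begin{equation}\label{image}
s=t=0,\qquad\xi'=0,\qquad\eta=-\xi,\qquad\eta'=\omega-(\xi^3)_Q .
\end{equation}
\end{prop}

\begin{proof}
The generic fibre of $M$ is the scheme of invertible symmetric elements $x$, with $y=px^{-1}$. It is open in the affine space with coordinates $s,\xi,\xi'$. Hence $M^{\fl}=\Spec A$, where
$$
A=\Zp[s,\xi,\xi',t,\eta,\eta']\subset\mathcal K=\Qp(s,\xi,\xi').
$$
In $\mathcal K$ put $\rho=p/s^2$, $\ \tau=p/s=\rho s$ and $w=(\xi^2)_Q/s$, and let
$$
A'=\Zp[s,\rho^{\pm1},\xi,\xi',w]\subset\mathcal K .
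$$
We have $x=s(1+\tau\txi)$. With $\gamma=\txi^3(1+\tau\txi)^{-1}$, it follows that
$$
y=\tau(1+\tau\txi)^{-1}=\tau-\tau^2\txi+\tau^3\txi^2-\tau^4\gamma .
$$
Since $\tau^2=p\rho$, taking components gives
\begin{align}
t&=\tau+p\rho\tau(\txi^2)_0-p^2\rho^2\gamma_0,\label{f0}\\
\eta&=-\rho\xi+\rho\tau(\txi^2)_V-p\rho^2\gamma_V,\label{fV}\\
\eta'&=-\rho\xi'+\rho w+\rho\tau(\xi\xi'+\xi'\xi+p\xi'^2)_Q-\rho^2\gamma_Q.\label{fQ}
\end{align}

Let $\mathfrak p$ be a prime of $A'$ which contains $p$, and at which some coordinate $\xi_1$ of $\xi$ is a unit. As $p=\rho s^2$, both $s$ and $\tau$ lie in $\mathfrak p$. So $1+\tau\txi$ is invertible in $E\otimes A'_{\mathfrak p}$, and (\ref{f0})--(\ref{fQ}) show that $A\subset A'_{\mathfrak p}$. Let $A_{\mathfrak q}$ be the localization of $A$ dominated by $A'_{\mathfrak p}$. We claim that $A_{\mathfrak q}=A'_{\mathfrak p}$.

Substitute $p=st/\varepsilon$ in the coordinate of (\ref{eV}) corresponding to $\xi_1$. This gives
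$$
s\eta_1+t\bigl(\xi_1+s\varepsilon^{-1}(\txi\teta)_{V,1}\bigr)=0 .
$$
The factor in parentheses is a unit of $A_{\mathfrak q}$. Hence $t/s\in A_{\mathfrak q}$, and $\rho=t/(s\varepsilon)\in A_{\mathfrak q}$. It is a unit there, because it is a unit in the dominating local ring $A'_{\mathfrak p}$. Then $\tau=\rho s$ lies in the maximal ideal of $A_{\mathfrak q}$, so $\gamma\in E\otimes A_{\mathfrak q}$. Now (\ref{fQ}) shows that the coordinates of $w$ lie in $A_{\mathfrak q}$. Thus $A'\subset A_{\mathfrak q}$, which proves the claim. The birational map from $\Spec A'$ to $M^{\fl}$ is therefore defined, and is a local isomorphism, near every such $\mathfrak p$.

Finally, adjoin $\mu=\sqrt\rho$. As $p$ is odd, $A'[\mu]$ is finite \'etale over $A'$. It is a domain, because $\rho$ is not a square in $\mathcal K$. The element $\varpi=\mu s$ satisfies $\varpi^2=p$, and $w=\mu\omega$. Hence
$$
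A'[\mu]=\Lambda[\mu^{\pm1},\xi',\xi,\omega]\subset\Qp(\varpi)(\mu,\xi',\xi),
$$
which is the coordinate ring of $\Gm\times\Af(Q^+)\times D_C$. This gives $h$. Formula (\ref{image}) is obtained by setting $s=\tau=p=0$, $\rho=1$ and $\xi'=0$ in (\ref{f0})--(\ref{fQ}).
\end{proof}

\section{Universality}

\subsection{A lemma}

We now choose $V$. By Propositions \ref{vert} and \ref{flat}, we must control the equations $(\xi\eta)_Q=0$ and $(\xi^2)_Q=0$ modulo $p$. They depend only on the subspace $\bar V\subset\bar E^+$: over an $\Fp$-algebra $R$, the condition $a_Q=0$ means that $a\in R\oplus\bar V_R$.

\begin{lemm}\label{quad}
Let $Z\subset\Af^m_{\Fp}$ be defined by polynomials of degree at most two. Let
$$
\widehat Z=\{c\cdot(1,z):c\in\Gm,\ z\in Z\}\subset\Af^{m+1}_{\Fp},
$$
and put $n_0=5^{3(m+1)}$. Suppose that there is $\theta\in\bar E^+$ whose powers $1,\theta,\dots,\theta^{n_0-1}$ are linearly independent over $\Fp$. Then there is a subspace
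$$
\bar V=U_0\oplus U_1\oplus U_2\oplus P\subset\bar E^+,\qquad1\notin\bar V,
$$
where each $U_i$ is a copy of $\Fp^{m+1}$, with the following properties. Let $c_i:\bar V\to\Fp$ be the first coordinate of the $U_i$-component.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The scheme of pairs $(\xi,\eta)$ in $\bar V$ with $(\xi\eta)_Q=0$ and $c_1(\xi)c_2(\eta)$ invertible is $Z\times\Gm^2$, embedded by $\xi=c\cdot(1,z)\in U_1$ and $\eta=c'\cdot(1,z)\in U_2$.
\item The scheme of $\xi$ in $\bar V$ with $(\xi^2)_Q=0$ and $c_0(\xi)$ invertible is $\widehat Z\subset\Af(U_0)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $U=\Fp^{m+1}$. Homogenize the equations of $Z$ to quadratic forms on $U$. Where the first coordinate is invertible, these forms define $\widehat Z$. As $p$ is odd, every quadratic form in $u$ is a linear form in $u^2\in\Sym^2U$. So there is a subspace $P_0\subset\Sym^2U$ such that our forms vanish at $u\in U_R$ if and only if $u^2\in P_{0,R}$.

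Let $S=\Sym(U_0\oplus U_1\oplus U_2)$, a polynomial ring in $r=3(m+1)$ variables. View $P_0$ inside $U_0^2$. Let $P_{12}\subset U_1U_2=U\otimes U$ be the space of symmetric tensors whose image in $\Sym^2U$ lies in $P_0$. Put $P=P_0\oplus P_{12}\subset S_2$.

Map $S$ to $\bar E$ by sending the $j$-th variable to $\theta^{5^{j-1}}$. Distinct monomials of degree at most four go to distinct powers of $\theta$, of exponent less than $5^r$. So $S_{\leq4}$ embeds in $\bar E^+$. We take $\bar V$ to be the image of $S_1\oplus P$.

Let $R$ be an $\Fp$-algebra. Write $\xi=u+u'$ and $\eta=v+v'$, with $u,v\in S_{1,R}$ and $u',v'\in P_R$. Decompose $u=u_0+u_1+u_2$ and $v=v_0+v_1+v_2$ along the $U_i$. Separating degrees, the equation $(\xi\eta)_Q=0$ becomes
\begin{equation}\label{three}
uv\in P_R,\qquad uv'+vu'=0,\qquad u'v'=0 .
\end{equation}
We shall use that a linear form with an invertible coefficient is a non-zero-divisor in $S_R$.

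(a) Here $u_1$ and $v_2$ are non-zero-divisors. The components of $uv$ in $U_1^2$ and $U_2^2$ vanish, so $v_1=u_2=0$. Its components in $U_0U_1$ and $U_0U_2$ are then $u_1v_0$ and $u_0v_2$, so $v_0=u_0=0$. In the second equation of (\ref{three}), the term $u_1v'$ lies in $U_0^2U_1\oplus U_1^2U_2$, and the term $v_2u'$ lies in $U_0^2U_2\oplus U_1U_2^2$. Hence both vanish, and $u'=v'=0$. The remaining condition is $u_1\otimes v_2\in P_{12,R}$. The symmetry of this tensor means that $v_2$ is a unit multiple of $u_1$, and the condition on its image in $\Sym^2U$ means that $u_1\in\widehat Z(R)$.

(b) Here $\eta=\xi$, and $u$ and $u_0$ are non-zero-divisors. The second equation of (\ref{three}) reads $2uu'=0$, so $u'=0$. The components $2u_0u_1$ and $2u_0u_2$ of $u^2$ vanish, so $u_1=u_2=0$. The remaining condition is $u_0^2\in P_{0,R}$, that is, $u_0\in\widehat Z(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

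\subsubsection{}
We first reduce to quadrics. Suppose that $Z$ is defined by polynomials of degree at most $\delta$, with $\delta\geq1$. Embed $\Af^m$ in $\Af^{m'}$ by all the monomials of degree between $1$ and $\delta$. The image $Z'$ of $Z$ is defined by equations of degree at most two. Subtracting from each new coordinate the corresponding monomial is an automorphism of $\Af^{m'}_\ZZ$, and it carries $Z'$ to $Z\times\{0\}$. Hence $Z'\cong Z$ and $D_{Z'}\cong D_Z\times\Af^{m'-m}$. We may therefore replace $Z$ by $Z'$.

Let $n_0$ be as in Lemma \ref{quad}. The element $\theta$ exists under either hypothesis of the theorem. If $g\geq n_0$, take the symmetric matrix with entries $1$ just above and just below the diagonal, and $0$ elsewhere. The first basis vector is cyclic for this matrix, so its minimal polynomial has degree $g$. If $p$ is inert and $[F:\QQ]\geq n_0$, take a scalar matrix which generates the field $\mathcal O_F/p$.

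Lift the subspace $\bar V$ of Lemma \ref{quad} to a decomposition $E^+=\Zp\oplus V\oplus Q^+$, and let $O$ be the order of \S\ref{equations}. Recall that $\Omega=\varphi(\tY)$ is an open neighbourhood of the origin of $M$.

\subsubsection{}
We prove (a). By Proposition \ref{vert} and Lemma \ref{quad}(a), the locus in $M^{\mathrm v}$ where $c_1(\xi)c_2(\eta)\neq0$ is an open subscheme
$$
M'\cong Z\times\Gm^2\times\Af(\bar Q^+)^2
$$
of $M$. Put $T=\varphi^{-1}(M')$. It is smooth over $Y$, and it is smooth over $M'$, hence over $Z$.

Let $z\in Z(k)$. For $c\in k^\times$, consider the point of $M'$ given by
$$
\xi=c\cdot(1,z)\in U_1,\qquad\eta=c\cdot(1,z)\in U_2,\qquad\xi'=\eta'=0 .
$$
These points lie above $z$. They extend to a morphism $\Af^1_k\to M$ which sends $0$ to the origin. So all but finitely many of them lie in $\Omega$, and $z$ is in the image of $T$.

\subsubsection{}
We prove (b). Choose a basis of $V$ which lifts a basis of $\bar V$ adapted to Lemma \ref{quad}. Let $c$ be the coordinate lifting $c_0$. Where $c$ is invertible, write
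$$
\xi=c\cdot(1,z,z'),
$$
where $(1,z)$ corresponds to $U_0$, and $z'=(z'_1,\dots,z'_l)$ collects the other coordinates. By Lemma \ref{quad}(b), the ideal of $C$ is generated there by $\varpi$, by $z'$, and by the equations of $Z$ in the variables $z$. The corresponding open subscheme of $D_C^\times$ is therefore
$$
\Gm\times D_Z\times\Af^l,
$$
with coordinates $c$ and $z'/\varpi$ on the outer factors. By homogeneity we have $\xi=c\,\xi^\circ$ and $\omega=c^2\omega^\circ$, where $\xi^\circ$ and $\omega^\circ$ are regular on $D_Z\times\Af^l$.

Let $\Delta''\subset\Delta'$ be the open set where $c$ is invertible. It is smooth over $D_Z$, and it is \'etale over $M^{\fl}$ by Proposition \ref{flat}. Put
$$
T'=\tY\times_M\Delta'' .
$$
This scheme is smooth over $\Delta''$, hence over $D_Z$. It is \'etale over $\tY\times_MM^{\fl}$, hence smooth over $Y^{\fl}$ by (\ref{closure}).

Let $\zeta\in D_Z(k)$. For $c\in k^\times$, consider the point of $\Delta''$ with $\mu=1$, with $\xi'=0$, and with component $(c,\zeta,0)$ in $\Gm\times D_Z\times\Af^l$. By (\ref{image}), its image in $M$ is
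$$
s=t=0,\qquad\xi'=0,\qquad\xi=-\eta=c\,\xi^\circ,\qquad\eta'=c^2\omega^\circ-c^3\bigl((\xi^\circ)^3\bigr)_Q .
$$
Again these points extend to a morphism $\Af^1_k\to M$ which sends $0$ to the origin. All but finitely many of them lie in $\Omega$, so $\zeta$ is in the image of $T'$. This completes the proof of Theorem \ref{main}.\qed

\section{The normalized model}

\subsection{Singularities of the special fibre}

\subsubsection{}
For reduced complete intersections, normalization changes nothing.

\begin{lemm}\label{ci}
Let $Z\subset\Af^m_{\Fp}$ be reduced and defined by a regular sequence, and let $f_1,\dots,f_c\in\Zp[z]$ lift this sequence. Then
$$
D_Z=\Spec\Lambda[z,w_1,\dots,w_c]/(f_i-\varpi w_i),
$$
and this scheme is normal. In Theorem \ref{main}\textup{(b)} one may replace $Y^{\fl}$ by $Y^\nu$. In particular there are smooth morphisms $\overline Y\leftarrow\overline T\to Z$, the second of which is surjective.
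\end{lemm}

\begin{proof}
Modulo $\varpi$ the equations form a regular sequence, so the right side is flat over $\Lambda$. Its generic fibre is $\Af^m$, with $w_i=f_i/\varpi$. So it equals $D_Z$. Its generic fibre is smooth, and its fibre $Z\times\Af^c$ over $\Lambda/\varpi$ is reduced. Hence it is normal.

Normality is local for the smooth topology, so $Y^{\fl}$ is normal along the open image of $T'$. There it coincides with $Y^\nu$. For $\overline T$ we take the reduced special fibre of $T'$.
\end{proof}

We need two standard remarks. First, a scheme $Z$ of finite type over $k$ descends to a scheme $Z_0$ over a finite field. If we view $Z_0$ as an $\Fp$-scheme, then $Z$ is open and closed in $Z_0\otimes_{\Fp}k$. If $Z$ is a reduced local complete intersection, so is $Z_0$. After inverting a function by means of one more variable, $Z_0$ is then locally of the form required in Lemma \ref{ci}.

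Second, every integral closed subscheme $Z\subset\Af^m_k$ is an irreducible component of a reduced complete intersection. Indeed, suppose that $Z$ has codimension $c$ and that its ideal is generated in degrees at most $\delta$. The elements of the ideal of degree at most $\delta+1$ define an immersion of $\Af^m\setminus Z$ into a projective space. By Bertini's theorem, $c$ general such elements cut out a scheme which is smooth of codimension $c$ outside $Z$, and they generate the ideal at the generic point of $Z$. This scheme is a generically reduced complete intersection, hence reduced.

\subsubsection{}
\begin{proof}[Proof of Corollary \ref{sing}]
Part (i) follows from Lemma \ref{ci} and the first remark.

For (ii), we may assume that the normal scheme $Z$ is affine and integral. It is a component of a reduced complete intersection $Z_1$, so it is open and closed in the normalization of $Z_1$. Normalization commutes with smooth base change. Hence (ii) follows from (i) applied to $Z_1$.

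For (iii), apply Lemma \ref{ci} to the hypersurface
$$
z_2^2z_3=z_1(z_1-z_3)(z_1-az_3)
$$
in the affine space with coordinates $z_1,z_2,z_3,a$. At a point $(0,0,0,a)$ with $a\neq0,1$, the tangent cone is the product of a line with the cone over the Legendre cubic of parameter $a$. A smooth morphism changes a tangent cone only by a product with an affine space. The cubic is recovered from any such product by dividing by the singular locus, which is a linear subspace, and projectivizing. So cubics with different $j$-invariants give smoothly inequivalent singularities. On the other hand, suppose that $Y^\nu$ had a smooth morphism to the quotient stack of a scheme by a smooth group with finitely many orbits on the geometric special fibre. Then only finitely many classes of singularities would occur on $\overline Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{res}]
Let $\mathcal X\to Y^\nu$ be as in the statement. Since $Y^\nu$ is normal, this morphism is an isomorphism above the generic points of $\overline Y$. The strict transforms of the components of $\overline Y$ are regular, so their disjoint union is a resolution of $\overline Y$.

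Now let $Z$ be an affine variety over $k$. After shrinking $Z$, the two remarks give a complete intersection $Z_1$ as in Lemma \ref{ci} such that $Z$ is a component of $Z_{1,k}$. Pull back the resolution of $\overline Y$ along the smooth morphism $\overline T\to\overline Y$ attached to $Z_1$. This gives a resolution of $\overline T_k$. The preimage of $Z$ in $\overline T_k$ is a union of irreducible components, so it has a resolution too. It is smooth and surjective over $Z$.
\end{proof}

\subsection{Nearby cycles}

Let $\Fr_q$ be a geometric Frobenius and $I$ the inertia group of $\Qp$. The semisimple trace on an $\ell$-adic representation $L$ is defined by choosing a stable filtration on whose graded pieces $I$ acts through a finite quotient, and adding the traces of $\Fr_q$ on the $I$-invariants of these pieces \cite{HN}. For such a piece, $H^1(I,-)=H^0(I,-)(-1)$. Hence
\begin{equation}\label{ss}
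\Tr\bigl(\Fr_q,R\Gamma(I,L)\bigr)=(1-q)\Tr^{\mathrm{ss}}(\Fr_q,L).
\end{equation}
We also use Gabber's absolute purity theorem \cite{Fu}: if $i$ is the inclusion of a regular divisor in a regular scheme on which $\ell$ is invertible, then $i^!\Ql=\Ql(-1)[-2]$.

\begin{proof}[Proof of Corollary \ref{near}]
Let $Z\subset\Af^m_{\Fp}$ be the cone over $X$, and let $f\in\Zp[z]$ lift its equation. Nearby cycles commute with smooth pullback. By Lemma \ref{ci}, it suffices to compute the semisimple trace at the point $z=0$, $w=1$ of $D_Z=\{f=\varpi w\}$. We then take for $y$ the image of a closed point of $T'$ above it, and for $\mathbb F_{q_0}$ the residue field of that closed point.

Let $\mathcal P=\Spec\Zp[z,w^{\pm1}]$. The open set $D^\circ=\{w\neq0\}$ of $D_Z$ is the divisor $f^2=pw^2$ in $\mathcal P$. It is regular: its generic fibre is smooth, and at a point of its special fibre $f^2$ lies in the square of the maximal ideal of $\mathcal P$, while $pw^2$ does not. Its reduced special fibre is $Z\times\Gm$.

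The special fibre $\mathcal P_{\Fp}$ is a second regular divisor in $\mathcal P$ containing $Z\times\Gm$. Let $i$, $i'$ and $\iota$ be the inclusions of $Z\times\Gm$ in $D^\circ$, $\mathcal P_{\Fp}$ and $\mathcal P$. Let $j$ and $j'$ be the open immersions complementary to $i$ and $i'$. Absolute purity for the two divisors gives
$$
i^!\Ql\cong\iota^!\Ql(1)[2]\cong i'^!\Ql .
$$
By the localization triangles, $i^*Rj_*\Ql$ and $i'^*Rj'_*\Ql$ have the same traces of Frobenius at every point.

The first complex is $R\Gamma(I,R\Psi\Ql)$. Since $Z$ is a cone, the stalk of the second at $z=0$, $w=1$ is $R\Gamma((\Af^m\setminus Z)_k,\Ql)$. The scheme $\Af^m\setminus Z$ is a $\Gm$-torsor over $\PP^{m-1}\setminus X$, so the trace on this stalk is
$$
(1-q)\Tr\bigl(\Fr_q,R\Gamma((\PP^{m-1}\setminus X)_k,\Ql)\bigr).
$$
Comparison with (\ref{ss}) gives the first formula. If $X$ is smooth, the second follows from the Gysin sequence and the Lefschetz trace formula.
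\end{proof}

\begin{thebibliography}{AGLR}

\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c{c}o, T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[BBM]{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bi]{Bi} P. Bieker, \emph{Integral models of moduli spaces of shtukas with deep Bruhat--Tits level structures}, arXiv:2208.04655.

\bibitem[CN]{CN} C.-L. Chai, P. Norman, \emph{Singularities of the $\Gamma_0(p)$-level structure}, J. Algebraic Geom. 1 (1992).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{The moduli spaces of principally polarized abelian varieties with $\Gamma_0(p)$-level structure}, J. Algebraic Geom. 2 (1993).

\bibitem[DP]{DP} P. Deligne, G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994).

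\bibitem[FHLR]{FHLR} N. Fakhruddin, T. Haines, J. Louren\c{c}o, T. Richarz, \emph{Singularities of local models}, arXiv:2208.12072.

\bibitem[Fu]{Fu} K. Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, in Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. 36, 2002.

\bibitem[HN]{HN} T. Haines, B. C. Ng\^o, \emph{Nearby cycles for local models of some Shimura varieties}, Compositio Math. 133 (2002).

\bibitem[HR]{HR} T. Haines, M. Rapoport, \emph{Shimura varieties with $\Gamma_1(p)$-level via Hecke algebra isomorphisms: the Drinfeld case}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[HRi]{HRi} T. Haines, T. Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. 34 (2021).

\bibitem[HSY]{HSY} X. He, F. Schremmer, Q. Yu, \emph{Cohen--Macaulayness of local models via shellability of the admissible set}, arXiv:2603.05875.

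\bibitem[K]{K} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem[La]{La} K.-W. Lan, \emph{Compactifications of PEL-type Shimura varieties in ramified characteristics}, Forum Math. Sigma 4 (2016).

\bibitem[LS]{LS} K.-W. Lan, B. Stroh, \emph{Nearby cycles of automorphic \'etale sheaves}, Compositio Math. 154 (2018).

\bibitem[Liu]{Liu} S. Liu, \emph{Mod\`ele local des sch\'emas de Hilbert-Siegel de niveau $\Gamma_1(p)$}, arXiv preprint, 2019.

\bibitem[Ma]{Ma} G. Marazza, \emph{On the geometry of integral models of Shimura varieties with $\Gamma_1(p)$-level structure}, arXiv:2509.21198.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mn]{Mn} N. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in Lecture Notes in Math. 1346, Springer, 1988.

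\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[P1]{P1} G. Pappas, \emph{Arithmetic models for Hilbert modular varieties}, Compositio Math. 98 (1995).

\bibitem[P2]{P2} G. Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura varieties}, J. Algebraic Geom. 9 (2000).

\bibitem[PR]{PR} G. Pappas, M. Rapoport, \emph{Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.

\bibitem[PZ]{PZ} G. Pappas, X. Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton, 1996.

\bibitem[Re]{Re} M. Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).

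\bibitem[Ta]{Ta} Y. Takaya, \emph{On depth-zero integral models of local Shimura varieties}, arXiv:2505.10000.

\bibitem[V]{V} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
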